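\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\im}{\mu_*}
\newcommand{\hX}{\hat X}
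\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{\llbracket #1\rrbracket}

\title{On the optimal rate of empirical approximation\\ to invariant measures for McKean--Vlasov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how fast the empirical measures of a McKean--Vlasov process, and of its self-interacting counterpart, approach the invariant measure in the $2$-Wasserstein distance. Under the monotonicity condition of Du, Jiang and Li, and with no ellipticity or Lipschitz assumption, we obtain a rate that is in general faster than that of independent samples. Examples show that its exponent is optimal for $d=1$ and $d\ge5$, and for part of the parameter range when $d=2,3,4$. A further example shows that the formula for the optimal exponent in high dimension fails for $d=3$.
\end{abstract}

\section{Introduction}

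A basic way to compute the invariant measure of an ergodic process $Z$ is to follow one trajectory and form the empirical measure
\[
\cE_t[Z]:=\frac1t\int_0^t\delta_{Z_s}\md s .
\]
The cost of this method is decided by the rate at which $\cE_t[Z]$ converges. We study this rate for the McKean--Vlasov process on $\R^d$ given by
\begin{equation}\label{mv}
\md X_t=b(X_t,\cL_t[X])\md t+\sigma(X_t,\cL_t[X])\md W_t,
\end{equation}
where $\cL_t[X]$ is the law of $X_t$ and $W$ is a $d$-dimensional Wiener process. We also study the self-interacting process
\begin{equation}\label{si}
\md Y_t=b(Y_t,\cE_t[Y])\md t+\sigma(Y_t,\cE_t[Y])\md W_t,
\end{equation}
which can be simulated without knowing any law.

Write $\|\cdot\|$ for the Frobenius norm, and $\cP_2$ for the probability measures with finite second moment, equipped with the Wasserstein distance $\cW_2$. Our only hypothesis is that of Du, Jiang and Li~\cite{DJL}.

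\begin{asmp}\label{asmp}
The maps $b,\sigma$ are continuous on $\R^d\times\cP_2$ and bounded on bounded sets. For some $\alpha>\beta\ge0$, $\gamma,\rho>0$, $K\ge0$ and all $x,y,\mu,\nu$,
\begin{gather*}
2\la b(x,\mu)-b(y,\nu),x-y\ra+\|\sigma(x,\mu)-\sigma(y,\nu)\|^2\le-\alpha|x-y|^2+\beta\cW_2(\mu,\nu)^2,\\
2\la b(x,\mu),x\ra+(1+\rho)\|\sigma(x,\mu)\|^2\le-\gamma|x|^2+K[1+\rho+\mu(|\cdot|^2)].
\end{gather*}
\end{asmp}

Both equations are then well posed, and \eqref{mv} has a unique invariant measure $\im\in\cP_2$ (see \cite{DJL,Wang}). It is proved in \cite{DJL} that $\E[\cW_2(\cE_t[Y],\im)^2]=O(t^{-\eps})$ for
\[
\eps<\Big(1-\frac\beta\alpha\Big)\wedge\frac{\rho}{(d+2)(\rho+2)},
\]
and that the same holds for $X$ without the first restriction. With the convention $2/0=\infty$, set
\begin{equation}\label{kappa}
\kappa:=\min\Big\{\frac{\rho}{\rho+2},\ \frac4{d+3},\ \frac2{d-1}\Big\}.
\end{equation}

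\begin{thm}\label{thm-up}
Let Assumption~\ref{asmp} hold and $0<\eps<\kappa$. For all $\nu\in\cP_2$ and $y\in\R^d$,
\[
\E^\nu\big[\cW_2(\cE_t[X],\im)^2\big]=O(t^{-\eps}),\qquad
\E^y\big[\cW_2(\cE_t[Y],\im)^2\big]=O\big(t^{-\eps}+t^{-(1-\beta/\alpha)}\big).
\]
If $\sigma$ is bounded, the term $\frac\rho{\rho+2}$ can be omitted from \eqref{kappa}.
\end{thm}

The next result gives lower bounds for $e(t):=\E^y[\cW_2(\cE_t[Y],\im)^2]$.

\begin{thm}\label{thm-low}
Fix $d\ge1$, $\alpha>\beta\ge0$ and $\rho>0$. Each of the following holds for some $y$, some $c>0$ and some coefficients satisfying Assumption~\ref{asmp} with these constants:
\begin{enumerate}
\item[(i)] $e(t)\ge ct^{-(1-\beta/\alpha)}$ for $t\ge1$;
\item[(ii)] $e(t)\ge ct^{-\eps}$ for $t\ge1$, where $\eps>\frac\rho{\rho+2}$ is prescribed;
\item[(iii)] $e(t)\ge ct^{-2/(d-1)}$ for $t\ge1$, if $d\ge2$;
\item[(iv)] $\limsup_{t\to\infty}t^\eps e(t)=\infty$, if $d=3$ and $\eps>\frac67$ is prescribed.
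\end{enumerate}
In (ii)--(iv) the coefficients do not depend on the measure, so the bounds apply to $X$ as well.
\end{thm}

Let $\eps_*$ be the supremum of those $\eps$ for which $e(t)=O(t^{-\eps})$ holds for all coefficients with given $d,\alpha,\beta,\rho$. The two theorems yield
\begin{equation}\label{opt}
\eps_*=\min\Big\{1-\frac\beta\alpha,\ \frac\rho{\rho+2},\ \frac2{d-1}\Big\}
\qquad\text{if } d=1\text{ or }d\ge5 .
\end{equation}
The same formula holds for $d=2,3,4$ when $\rho\le\frac8{d-1}$ or $\frac\beta\alpha\ge\frac{d-1}{d+3}$. It is natural to expect it in all cases, but by (iv) it is false when $d=3$, $\rho>12$ and $\beta/\alpha<1/7$. In the remaining range of $d=2,3,4$ we prove $\eps_*\ge\frac4{d+3}$, and we do not determine $\eps_*$.

As in \cite{DJL}, we compare $X$ and $Y$ with the Markovian SDE
\begin{equation}\label{frozen}
\md\hX_t=b(\hX_t,\im)\md t+\sigma(\hX_t,\im)\md W_t .
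\end{equation}
The improvement comes from the analysis of $\hX$, which has three parts. First, restarting $\hX$ from independent points reduces the problem to independent pieces of trajectory. This is a standard device for weakly dependent sequences (cf.~\cite{DP}). Second, monotonicity alone forces the time spent in a typical cube of side $r$ to be at most about $r$. This replaces $d$ by $d-1$ in the dyadic method of \cite{DSS,FG}; the proof uses Minty's parametrization of monotone maps (cf.~\cite{AA}). Third, to pass the exponent $1/2$ we move the coarse fluctuations with an inequality of transport--variance type (cf.~\cite{Liu}), which we derive by the Girsanov coupling of \cite{DGW}.

We now compare with earlier work, always in terms of the exponent of $\E[\cW_2^2]$. Chassagneux and Pag\`es \cite{CP1,CP2} and Alfonsi, Bally, Caramellino and Kohatsu-Higa \cite{ABCK} extend \cite{DJL} to computable schemes, with exponents at most $1/(d+2)$. It is suggested in \cite{CP1} that the rate of independent samples should hold. By \cite{FG}, the exponent of that rate is
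\[
\kappa_{\rm iid}=\min\Big\{\frac\rho{\rho+2},\ \frac12,\ \frac2d\Big\}.
\]
For Markov processes that contract in $\cW_1$, Schilling, Wang, Wu and Zhu \cite{SWWZ} obtain an exponent at most $2/(2d+1)$, and they reach $\kappa_{\rm iid}$ under a spectral gap assumption. Pag\`es and Panloup \cite{PP} approach $\kappa_{\rm iid}$ under conditional mixing and moment assumptions. We always have $\kappa\ge\kappa_{\rm iid}$, with strict inequality unless $\kappa_{\rm iid}=\frac\rho{\rho+2}$, in which case this value is optimal by (ii). Faster rates are known for non-degenerate diffusions, for instance $t^{-2/(d-2)}$ on compact manifolds of dimension $d\ge5$ \cite{WZ}. By (iii), they do not extend to Assumption~\ref{asmp}.

Section~2 states a version of Theorem~\ref{thm-up} with weights and several particles. Section~3 treats \eqref{frozen}, Section~4 completes the proofs of the upper bounds, and Section~5 contains the examples behind Theorem~\ref{thm-low}.

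\section{Main results}

Assumption~\ref{asmp} is in force from now on. The letters $C,c$ denote positive constants that may change from line to line. For $a\ge0$ put
\[
\cE^a_t[Z]:=\frac{a+1}{t^{a+1}}\int_0^ts^a\delta_{Z_s}\md s,\qquad
\vartheta:=(1+a)\Big(1-\frac\beta\alpha\Big).
\]
Following \cite{DJL}, consider the system driven by independent Wiener processes $W^1,\dots,W^N$,
\begin{equation}\label{sys}
\md Y^i_t=b(Y^i_t,m_t)\md t+\sigma(Y^i_t,m_t)\md W^i_t,\qquad m_t:=\frac1N\sum_{i=1}^N\cE^a_t[Y^i].
\end{equation}
Solutions are understood to be continuous and adapted, with locally bounded second moments.

\begin{thm}\label{thm-gen}
Let $a\ge0$ and $0<\eps<\kappa$, and let $(Y^i)$ solve \eqref{sys} with $|Y_0^i|\le R_0$. There is a constant $C$, independent of $N$ and $t$, such that
\[
\E\big[\cW_2(m_t,\im)^2\big]\le C\big[(Nt)^{-\eps}+t^{-\vartheta}\big],\qquad t\ge1 .
\]
\end{thm}

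\begin{rmk}
The first term depends only on the total simulated time $Nt$. The second is attained for every $a$ and $N$ (Example~\ref{ex1}), so adding particles does not reduce it. Reweighting does: if $\vartheta\ge\kappa$, a single self-interacting trajectory obeys the same bound as $X$. We do not treat the discrete sampling that is also allowed in \cite{DJL}.
\end{rmk}

\section{Empirical measures of Markovian SDEs}

In this section we write $\mu=\im$, $b=b(\cdot,\im)$ and $\sigma=\sigma(\cdot,\im)$, and $\cA$ is the generator of \eqref{frozen}. For some constant $K_1$,
\begin{gather}
2\la b(x)-b(y),x-y\ra+\|\sigma(x)-\sigma(y)\|^2\le-\alpha|x-y|^2,\label{mon}\\
2\la b(x),x\ra+(1+\rho)\|\sigma(x)\|^2\le K_1-\gamma|x|^2.\label{coer}
\end{gather}
Hence \eqref{frozen} has a unique strong solution \cite[Theorem 3.1.1]{PR}, which is a Markov process with invariant measure $\mu$. Two solutions driven by the same noise satisfy
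\begin{equation}\label{contr}
\E|\hX_t-\hX'_t|^2\le\me^{-\alpha t}\,\E|\hX_0-\hX_0'|^2 .
\end{equation}

\begin{prop}\label{prop}
Let $\hX^1,\dots,\hX^N$ be independent stationary solutions of \eqref{frozen}, and let $0<\eps<\kappa$. There is $C$ such that for all $N\ge1$ and $T>0$,
\[
\E\Big[\cW_2\Big(\frac1N\sum_{i=1}^N\cE_T[\hX^i],\mu\Big)^2\Big]\le C(NT)^{-\eps}.
\]
\end{prop}

The proof needs six lemmas. The first collects moment bounds.

\begin{lem}\label{lem-mom}
(i) $\mu(|\cdot|^{2+\rho})<\infty$. If $\hX_0$ is a fixed point or has law $\mu$, then
\[
\bP\Big(\sup_{t\le T}|\hX_t|\ge R\Big)\le C(1+T)R^{-2-\rho}.
\]
(ii) $\E^z\int_0^1|b(\hX_t)|\md t\le C(1+|z|^2)$ for all $z$.

\noindent(iii) $\E^\mu\big(\int_0^1\|\sigma(\hX_t)\|^2\md t\big)^{q/2}<\infty$ for $2<q<2+\rho$.
\end{lem}

\begin{proof}
(i) By \eqref{coer}, $V=(1+|x|^2)^{1+\rho/2}$ satisfies $\cA V\le C-cV$. So $\E^0V(\hX_t)$ is bounded in $t$, and $\mu(V)<\infty$ by \eqref{contr} and Fatou's lemma. The tail bound is the maximal inequality for the nonnegative supermartingale $V(\hX_t)+C(T-t)$.

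(ii) Put $\Gamma(x)=K_1-2\la b(x),x\ra-\|\sigma(x)\|^2\ge\rho\|\sigma(x)\|^2+\gamma|x|^2$. It\^o's formula gives
\begin{equation}\label{ito}
|\hX_t|^2+\int_0^t\Gamma(\hX_s)\md s=|\hX_0|^2+K_1t+2\int_0^t\la\hX_s,\sigma(\hX_s)\md W_s\ra,
\end{equation}
so $\E^z\int_0^1\Gamma(\hX_s)\md s\le|z|^2+K_1$. Taking $y=-b(x)/|b(x)|$ in \eqref{mon}, we get
\[
|b(x)|\le-\la b(x),x\ra+C(1+|x|)\le C(1+\Gamma(x)).
\]

(iii) Let $A=\int_0^S\|\sigma(\hX_t)\|^2\md t$, where $S\le1$ is a stopping time that makes $A$ bounded. By \eqref{ito} and the Burkholder--Davis--Gundy (BDG) inequality,
\[
\|A\|_{q/2}\le C+C\,\big\|\sup\nolimits_{t\le1}|\hX_t|\big\|_q\,\|A\|_{q/2}^{1/2}.
\]
By (i), $\|A\|_{q/2}$ is bounded independently of $S$. Let $S\uparrow1$.
\end{proof}

Next comes the transport inequality.

\begin{lem}\label{lem-tr}
Let $p>2+4/\rho$. If $|g|\le\frac12$ and $\mu(g)=0$, then $\cW_2((1+g)\mu,\mu)\le C\|g\|_{L^p(\mu)}$.
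\end{lem}

\begin{proof}
Choose $q\in(2,2+\rho)$ and $m\in(1,2)$ with $\frac1p+\frac1q+\frac1m=1$, and let $m'$ be conjugate to $m$. Let $\xi,\xi'$ have law $\mu$, with $\xi,\xi',W$ independent, and use the filtration they generate. Let $\hX$ start from $\xi$. For an integer $T$, write
\[
h_t:=\E[1+g(\hX_T)\mid\mathcal F_t]=h_0+\int_0^t\la H_s,\md W_s\ra\in[\tfrac12,\tfrac32].
\]
Under $\tilde\bP=h_T\bP$, the process $\tilde W=W-\int_0^\cdot H_s/h_s\md s$ is a Wiener process, $\hX_T$ has law $(1+g)\mu$, and $\xi'$ still has law $\mu$. Let $X'$ solve \eqref{frozen} with noise $\tilde W$ and $X_0'=\xi'$. Then $X'_T$ has law $\mu$ under $\tilde\bP$.

All norms below are taken under $\tilde\bP$, whose density lies in $[\frac12,\frac32]$. Put
\[
D_t=\me^{\alpha(t-T)/2}|\hX_t-X'_t|,\qquad D^*=\sup_{t\le T}D_t,\qquad
A=\int_0^T\me^{\alpha(t-T)/2}\|\sigma(\hX_t)\|\frac{|H_t|}{h_t}\md t .
\]
The inequalities of Cauchy--Schwarz, H\"older and BDG, with Lemma~\ref{lem-mom}(iii) on each unit interval, give
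\[
\|A\|_{m'}\le2\,\Big\|\int_0^T\me^{\alpha(t-T)}\|\sigma(\hX_t)\|^2\md t\Big\|_{q/2}^{1/2}\,
\Big\|\Big(\int_0^T|H_t|^2\md t\Big)^{1/2}\Big\|_p\le C\|g\|_{L^p(\mu)},
\]
with $C$ independent of $T$. By It\^o's formula and \eqref{mon}, every stopping time $S\le T$ satisfies
\[
\tilde\E D_S^2\le G:=\tilde\E D_0^2+2\|D^*\|_m\|A\|_{m'},
\]
and $G<\infty$ by Lemma~\ref{lem-mom}(i). Thus $\tilde\bP(D^*\ge\lambda)\le G\lambda^{-2}$. Since $m<2$, this gives $\|D^*\|_m\le C\sqrt G$. Inserting this bound in the definition of $G$, we find
\[
\cW_2((1+g)\mu,\mu)^2\le\tilde\E D_T^2\le G\le C\me^{-\alpha T}+C\|g\|_{L^p(\mu)}^2 .
\]
Let $T\to\infty$.
\end{proof}

We combine this with a dyadic bound. Let $S_0=(-1,1]^d$ and $S_j=2^jS_0\setminus2^{j-1}S_0$ for $j\ge1$. Divide $2^jS_0$ into $2^{dl}$ equal half-open cubes, and let $\cD_{j,l}$ consist of their nonempty intersections with $S_j$. We call these sets \emph{cells}. For a signed measure $\lambda$ put
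\[
\tn\lambda:=\sum_{j,l\ge0}4^{j-l}\sum_{Q\in\cD_{j,l}}|\lambda(Q)|\le C\int(1+|x|^2)\,|\lambda|(\mathrm dx).
\]
By \cite[Lemmas 5 and 6]{FG}, $\cW_2(\nu,\nu')^2\le C\tn{\nu-\nu'}$ for all probability measures $\nu,\nu'$.

\begin{lem}\label{lem-split}
Let $p>2+4/\rho$. For every $\nu\in\cP_2$ and every bounded $g$ with $\mu(g)=0$,
\[
\cW_2(\nu,\mu)^2\le C\|g\|_{L^p(\mu)}^2+C\tn{\nu-\mu-g\mu}.
\]
\end{lem}

\begin{proof}
Let $g'$ be $g$ truncated to $[-\frac14,\frac14]$, and let $\tilde g=g'-\mu(g')$. Then $|\tilde g|\le\frac12$ and $\|\tilde g\|_{L^p(\mu)}\le2\|g\|_{L^p(\mu)}$. Since $|g-g'|\le g^2$, we have $|g-\tilde g|\le g^2+\mu(g^2)$. As $2p/(p-2)<2+\rho$, H\"older's inequality gives $\tn{(g-\tilde g)\mu}\le C\|g\|^2_{L^p(\mu)}$. Now bound $\cW_2(\nu,(1+\tilde g)\mu)$ by the dyadic estimate, and $\cW_2((1+\tilde g)\mu,\mu)$ by Lemma~\ref{lem-tr}.
\end{proof}

We turn to sojourn times. For a Borel set $A$ let
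\[
\tau(A):=\sup_{z\in A}\E^z\int_0^1\one_A(\hX_t)\md t\le1 .
\]
This quantity is increasing in $A$. If $A\subset A'$ and $u\in C_c^2$ satisfies $\cA u\ge\one_A-\lambda\one_{A'}$ with $\lambda\ge0$, then It\^o's formula gives
\begin{equation}\label{dynkin}
\tau(A)\le\lambda\tau(A')+2\|u\|_\infty .
\end{equation}
Let $B(x,s)$ denote the closed ball.

\begin{lem}\label{lem-loc}
For each $\zeta\in(0,1)$ there are $\eta\in(0,\frac12]$ and $C$ with the following property. If $b(x)\ne0$ and $|b(z)-b(x)|\le\eta|b(x)|$ for all $z\in B(x,\delta)$, then
\[
\tau(B(x,s))\le C(s/\delta)^{1-\zeta},\qquad s>0 .
\]
\end{lem}

\begin{proof}
Translate so that $x=0$, and write $B_s=B(0,s)$. Put $M=|b(0)|$, $\mathbf n=b(0)/M$, $v=\|\sigma(0)\|^2$ and $\ell=v/(8\eta M)$. By \eqref{mon},
\[
\alpha|z|^2+\|\sigma(z)-\sigma(0)\|^2\le2\eta M|z|\quad\text{on }B_\delta .
\]
Consequently $\alpha\delta\le2\eta M$, and
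\begin{equation}\label{sig}
\|\sigma(z)\|^2\le20\eta M(\ell\vee|z|)\ \text{ on }B_\delta,\qquad
\tfrac v4\le\|\sigma\|^2\le3v\ \text{ on }B_{\ell\wedge\delta}.
\end{equation}
Let $\varrho(z)=(s^2+|z|^2)^{1/2}$. Fix a smooth $\chi$ with $\one_{B_{1/2}}\le\chi\le\one_{B_1}$, and put $\chi_r=\chi(\cdot/r)$. The claim is trivial for $s>\delta/2$.

\emph{Case 1: $\ell\le s\le\delta/2$.} The function $w=\la z,\mathbf n\ra\varrho^{\zeta-1}$ satisfies
\[
\la\mathbf n,\nabla w\ra\ge\zeta\varrho^{\zeta-1},\qquad|\nabla w|\le2\varrho^{\zeta-1},\qquad\|\nabla^2w\|\le C_d\varrho^{\zeta-2}.
\]
By \eqref{sig}, $\cA w\ge(\zeta-C_d'\eta)M\varrho^{\zeta-1}$ on $B_\delta$, where $C_d'$ depends only on $d$. Fix $\eta\le\frac12$ with $C_d'\eta\le\zeta/2$. The derivatives of $\chi_\delta$ are supported where $\varrho$ is comparable to $\delta$, so
\[
\cA(\chi_\delta w)\ge cMs^{\zeta-1}\one_{B_s}-CM\delta^{\zeta-1}\one_{B_\delta},\qquad\|\chi_\delta w\|_\infty\le C\delta^\zeta .
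\]
Now \eqref{dynkin} gives $\tau(B_s)\le C(s/\delta)^{1-\zeta}(1+\delta/M)$, and $\delta/M\le1/\alpha$.

\emph{Case 2: $s<r:=\ell\wedge\delta$.} We already know that $\tau(B_r)\le C(r/\delta)^{1-\zeta}$, so we may assume $s\le r/2$. We have $\nabla^2\varrho\ge s^2\varrho^{-3}I$ and $|\nabla\varrho|\le1$. Also $|b|\le2M\le Cv/r$ on $B_r$. By \eqref{sig},
\[
\cA(\chi_r\varrho)\ge\frac{cv}s\one_{B_s}-\frac{Cv}r\one_{B_r},\qquad\|\chi_r\varrho\|_\infty\le2r .
\]
Since $v\ge8\eta Mr\ge4\alpha\delta r$, inequality \eqref{dynkin} yields
\[
\tau(B_s)\le C\frac sr\,\tau(B_r)+C\frac s\delta\le C(s/\delta)^{1-\zeta}.\qedhere
\]
\end{proof}

A monotone drift cannot oscillate near many points, so the last lemma applies to most cells.

\begin{lem}\label{lem-sum}
For each $k>d-1$ there is $C$ such that $\sum_{Q\in\cD_{j,l}}\tau(Q)\le C(1+j)2^{kl}$ for all $j,l$.
\end{lem}

\begin{proof}
Put $R=2^j$ and $r=2^{-l}$. Fix $\zeta\in(0,1)$ with $\zeta<k-d+1$, and take $\eta$ from Lemma~\ref{lem-loc}.

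A cell on which $|b|\ge R^2/r$ has $\tau(Q)\le Cr$ by Lemma~\ref{lem-mom}(ii). Such cells contribute at most $Cr^{1-d}$. In every other cell choose $x_Q$ with $|b(x_Q)|<R^2/r$. By \eqref{mon}, the set $\{|b|<Rr\}$ has diameter at most $4Rr/\alpha$, so it meets a bounded number of cells. The remaining cells fall into $j+2l$ classes, defined by $M\le|b(x_Q)|<2M$ with $M$ a power of $2$. It suffices to show that each class contributes at most $Cr^{1-d-\zeta}$.

Fix a class. Let $\delta_Q$ be the largest $\delta\le R$ such that $|b-b(x_Q)|\le\eta|b(x_Q)|$ on $B(x_Q,\delta)$. We claim that
\begin{equation}\label{count}
\#\{Q:\delta_Q<\delta\}\le Cr^{-d}\delta/R,\qquad Rr\le\delta\le R .
\end{equation}
Take a maximal $3\delta$-separated set $F$ among the points $x_Q$ with $\delta_Q<\delta$. For each $x\in F$, continuity of $b$ provides points $z_{x,i}\in B(x,\delta)$ with
\[
|b(z_{x,i})-b(x)|=iM\delta/R,\qquad i=0,1,\dots,\lfloor\eta R/\delta\rfloor .
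\]
By \eqref{mon}, the map $\Psi(z)=z/R-b(z)/M$ satisfies
\[
|\Psi(z)-\Psi(z')|^2\ge|z-z'|^2/R^2+|b(z)-b(z')|^2/M^2 .
\]
So the points $\Psi(z_{x,i})$ are $(\delta/R)$-separated, and they lie in $B(0,\sqrt d+4)$. Hence $\#F\cdot\eta R/\delta\le C(R/\delta)^d$. A ball of radius $3\delta$ meets at most $C(\delta/(Rr))^d$ cells, and \eqref{count} follows.

By Lemma~\ref{lem-loc}, $\tau(Q)\le C\min\{1,(Rr/\delta_Q)^{1-\zeta}\}$. Group the cells according to whether $\delta_Q<Rr$, $2^{i-1}Rr\le\delta_Q<2^iRr$ with $1\le i\le l$, or $\delta_Q=R$. By \eqref{count}, the class contributes at most
\[
C\sum_{i=0}^l2^ir^{1-d}\,2^{-i(1-\zeta)}\le Cr^{1-d-\zeta}.\qedhere
\]
\end{proof}

We can now treat short pieces of trajectory.

\begin{lem}\label{lem-iid}
Proposition~\ref{prop} holds for $T\le1$.
\end{lem}

\begin{proof}
Let $n=NT$ and $\nu=\frac1N\sum_i\cE_T[\hX^i]$. Since $\E\nu=\mu$, we have $\E[\cW_2(\nu,\mu)^2]\le4\mu(|\cdot|^2)$, so we may assume $n\ge2$. As $\eps<\kappa$ is arbitrary, it suffices to prove the bound $Cn^{-\eps}\log^5n$. Define $p,q$ by
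\[
\eps=\frac2p=1-\frac2q .
\]
Then $2<q<2+\rho$ and $p>2+4/\rho$. Choose $k>d-1$ with $\eps\le\frac4{k+4}\wedge\frac2k$, that is,
\begin{equation}\label{kq}
k(q-2)\le8,\qquad k(q-2)\le2q .
\end{equation}

\emph{Step 1: one cell.} Put $D=\nu-\mu$. Cells with $\mu(Q)=0$ have $D(Q)=0$ a.s., and we discard them. For an integer $i\ge1$, the Markov property gives
\[
\E\Big(\int_0^T\one_Q(\hX^1_t)\md t\Big)^i\le i!\,\tau(Q)^{i-1}T\mu(Q).
\]
By H\"older's inequality the same holds for real $i\ge1$, with another constant. Independence and Rosenthal's inequality then give
\begin{gather}
\E|D(Q)|\le2\min\big\{\mu(Q),\ (\mu(Q)\tau(Q)/n)^{1/2}\big\},\label{D1}\\
\E|D(Q)|^p\le C(\mu(Q)\tau(Q)/n)^{p/2}\qquad\text{if }\mu(Q)\ge\tau(Q)/n.\label{Dp}
\end{gather}

\emph{Step 2: decomposition.} For $Q\in\cD_{j,l}$, let $Q'$ be the cell of $\cD_{j,l-1}$ containing it, with $Q'=\R^d$ if $l=0$. Put $\mu_Q=\mu(\cdot\mid Q)$ and
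\[
\Delta_Q=D(Q)(\mu_Q-\mu_{Q'}).
\]
This measure has total mass zero and is carried by $Q'$. It therefore vanishes on all cells of level less than $l$, and $\tn{\Delta_Q}\le C4^{j-l}|D(Q)|$. (For $l=0$ we use $\mu\in\cP_2$.) Telescoping over the levels shows that $D(F)=\sum_Q\Delta_Q(F)$ for every cell $F$.

Let $J$ be the set of pairs $(j,l)$ with $2^j\le n^{1/q}$ and $2^l\le n$, so that $\#J\le C\log^2n$. Call $Q\in\cD_{j,l}$ \emph{heavy} if
\[
(j,l)\in J\quad\text{and}\quad\mu(Q)\ge\frac{\tau(Q)}{n\,\omega_l^2},\qquad\text{where }\omega_l=2^{-kl/(p-2)}=2^{-kl(q-2)/4}.
\]
Call it \emph{light} otherwise. Define $g_{j,l}\,\mu=\sum\Delta_Q$, the sum being over the heavy cells of $\cD_{j,l}$, and let $g=\sum_Jg_{j,l}$. By Lemma~\ref{lem-split},
\begin{equation}\label{two}
\E[\cW_2(\nu,\mu)^2]\le C\,\E\|g\|_{L^p(\mu)}^2+C\sum_{j,l}U_{j,l},\qquad
U_{j,l}:=4^{j-l}\sum_{Q\in\cD_{j,l}\text{ light}}\E|D(Q)| .
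\end{equation}

\emph{Step 3: heavy cells.} The function $g_{j,l}$ equals $\sum D(Q)\one_Q/\mu(Q)$ minus its conditional expectation given the previous level. By \eqref{Dp} and Lemma~\ref{lem-sum},
\[
\E\|g_{j,l}\|_{L^p(\mu)}^p\le C\sum_{\text{heavy}}\mu(Q)\Big(\frac{\tau(Q)}{n\mu(Q)}\Big)^{p/2}
\le\frac{C\omega_l^{p-2}}n\sum_{Q\in\cD_{j,l}}\tau(Q)\le\frac{C\log n}n .
\]
Summing over $J$ with Minkowski's inequality gives $\E\|g\|_{L^p(\mu)}^2\le Cn^{-\eps}\log^5n$.

\emph{Step 4: light cells.} Write $R=2^j$ and $r=2^{-l}$. Since $\mu(S_j)\le CR^{-q}$, we always have
\[
U_{j,l}\le CR^{2-q}r^2 .
\]
So the pairs outside $J$ contribute at most $Cn^{-\eps}$. For $(j,l)\in J$, inequality \eqref{D1} and Lemma~\ref{lem-sum} give two more bounds:
\[
U_{j,l}\le CR^2r^2\Big(\frac{R^{-q}r^{-k}\log n}n\Big)^{1/2},\qquad
U_{j,l}\le CR^2r^2\,\frac{r^{-k}\log n}{n\omega_l}.
\]
The first uses the Cauchy--Schwarz inequality, and the second the definition of a light cell. With $\Lambda=n^{1/q}/R$, the three bounds read
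\[
U_{j,l}\le Cn^{-\eps}\log n\cdot\min\big\{\Lambda^{q-2}r^2,\ \ \Lambda^{(q-4)/2}r^{2-k/2},\ \ \Lambda^{-2}r^{2-k(q+2)/4}\big\}.
\]
If $q\le4$, the geometric mean of the first two terms with weights $\frac{4-q}q$ and $\frac{2q-4}q$ is $r^{2-k(q-2)/q}$. If $q>4$, that of the last two terms with weights $\frac4q$ and $\frac{q-4}q$ is $r^{2-k(q-2)/4}$. By \eqref{kq}, the minimum is at most $1$ in both cases. Thus $\sum_JU_{j,l}\le Cn^{-\eps}\log^3n$, and \eqref{two} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $T>1$ and $n=NT$; again we may assume $n\ge2$. Cut $[0,T]$ into $P=\lceil T\rceil$ intervals $I_k=[kh,(k+1)h]$ of length $h\in(\frac12,1]$. Put $L=\lceil\frac2\alpha\log n\rceil$.

For $k>L$, let $X^{i,k}$ be the solution of \eqref{frozen} driven by $W^i$ and started at time $(k-L)h$ from a new independent point of law $\mu$. For $k\le L$ let $X^{i,k}=\hX^i$. By \eqref{contr}, $\E|X^{i,k}_t-\hX^i_t|^2\le C/n$ on $I_k$. Replacing $\hX^i$ by $X^{i,k}$ on each $I_k$ therefore changes the averaged empirical measure by at most $C/n$ in $\E[\cW_2^2]$.

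Let $k$ run through one residue class modulo $L+1$, with $P_s$ members. The pieces $X^{i,k}|_{I_k}$ use different initial points and disjoint increments of the noise, so they are $NP_s$ independent stationary pieces. By convexity of $\cW_2^2$ and Lemma~\ref{lem-iid}, the quantity to be estimated is at most
\[
\frac Cn+C\sum_s\frac{P_s}P(NP_sh)^{-\eps}
=\frac Cn+Cn^{-\eps}\sum_s\Big(\frac{P_s}P\Big)^{1-\eps}\le C(L+1)n^{-\eps}.
\]
The logarithmic factor is absorbed by starting from a slightly larger $\eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm-up} and \ref{thm-gen}}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Increasing $\eps$ slightly, we may assume $\eps\ne\vartheta$. Fix $\eta>0$ with $\eps+\eta<\kappa$. Let $\hX^i$ be independent stationary solutions of \eqref{frozen} driven by $W^i$, and let $\hat m_t=\frac1N\sum_i\cE^a_t[\hX^i]$. For $a>0$,
\[
\cE_t^a[Z]=\int_0^t\Big(\frac1{t-u}\int_u^t\delta_{Z_s}\md s\Big)\frac{a(a+1)u^{a-1}(t-u)}{t^{a+1}}\md u .
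\]
Hence, for every $a\ge0$, convexity, stationarity and Proposition~\ref{prop} give
\[
\E[\cW_2(\hat m_t,\im)^2]\le C\min\{1,(Nt)^{-\eps-\eta}\}.
\]
Define
\[
f(t)=\frac1N\sum_i\E|Y^i_t-\hX^i_t|^2,\qquad F(t)=\frac{a+1}{t^{a+1}}\int_0^ts^af(s)\md s,\qquad w(t)=\E[\cW_2(m_t,\im)^2].
\]
Since $\E[\cW_2(m_t,\hat m_t)^2]\le F(t)$, we have $w\le2F+C$ for all $t$, and
\begin{equation}\label{wF}
w(t)\le(1+t^{-\eta})F(t)+C(Nt)^{-\eps},\qquad t\ge1 .
\end{equation}
By It\^o's formula and Assumption~\ref{asmp}, every positive $C^1$ function $\varphi$ satisfies
\begin{equation}\label{phi}
\varphi(t)f(t)\le\varphi(t_0)f(t_0)+\int_{t_0}^t\big[(\varphi'-\alpha\varphi)f+\beta\varphi w\big]\md s .
\end{equation}
With $\varphi=1$ and $t_0=0$, Gronwall's lemma shows that $f$ and $w$ are bounded on compact intervals, uniformly in $N$.

Now take $t_0=1\vee\frac{2a}\alpha$ and $\varphi(t)=t^a+\frac{2a}\alpha t^{a-1}$. Then $\varphi'-\alpha\varphi\le-\alpha t^a$ for $t\ge t_0$, and \eqref{phi} gives
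\[
\frac{\alpha t^{a+1}}{a+1}F(t)\le H(t):=C+\beta\int_{t_0}^t\varphi w\md s .
\]
Using \eqref{wF} and $(a+1)\beta/\alpha=a+1-\vartheta$, we obtain
\[
H'(t)\le(a+1-\vartheta)(1+Ct^{-\eta})\frac{H(t)}t+CN^{-\eps}t^{a-\eps}.
\]
Since $t^{-1-\eta}$ is integrable at infinity, Gronwall's lemma yields
\[
H(t)\le Ct^{a+1-\vartheta}\Big(1+N^{-\eps}\int_{t_0}^ts^{\vartheta-\eps-1}\md s\Big).
\]
Thus $F(t)\le C[t^{-\vartheta}+(Nt)^{-\eps}]$, and \eqref{wF} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-up}]
The bound for $Y$ is the case $N=1$, $a=0$ of Theorem~\ref{thm-gen}. For $X$, let $\hX$ be a stationary solution driven by the same noise. We have $\cW_2(\cL_t[X],\im)^2\le\E|X_t-\hX_t|^2$, so It\^o's formula gives $\E|X_t-\hX_t|^2\le C\me^{-(\alpha-\beta)t}$. Hence $\E[\cW_2(\cE_t[X],\cE_t[\hX])^2]\le C/t$, and Proposition~\ref{prop} applies.

If $\sigma$ is bounded, the first inequality of Assumption~\ref{asmp} with $(y,\nu)=(0,\delta_0)$ implies the second one for every $\rho$. This gives the last assertion.
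\end{proof}

\section{Examples}

The four examples below prove the four parts of Theorem~\ref{thm-low}, in order. In the last three, the coefficients do not depend on the measure and the process starts at $0$. There any $\alpha>0$ will do, because $\alpha$ can be adjusted by a linear change of time. Let $\mathbf e_1$ be the first basis vector.

\begin{exam}[memory]\label{ex1}
Take $\sigma=0$ and $b(x,\mu)=-\alpha x+\sqrt{\alpha\beta\,\mu(|\cdot|^2)}\,\mathbf e_1$. Assumption~\ref{asmp} holds by Young's inequality, and $\im=\delta_0$. Start all particles of \eqref{sys} at $\mathbf e_1$. Then $Y^i_t=y_t\mathbf e_1$ with $y_t>0$, and $F(t)=\cW_2(m_t,\im)^2$ satisfies
\[
y'=-\alpha y+\sqrt{\alpha\beta F},\qquad tF'=(a+1)(y^2-F).
\]
We have $y'(0)<0$. Suppose that $y'$ has a first zero. There $\beta>0$ and $y^2<F$, so $F'<0$ and $y''<0$. This is impossible at a first zero. Hence $y'<0$ for all times, which gives $y^2\ge\frac\beta\alpha F$ and $tF'\ge-\vartheta F$. Therefore $F(t)\ge F(1)t^{-\vartheta}$ for $t\ge1$.
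\end{exam}

\begin{exam}[tails]
Take $b(x)=-\lambda x$ and $\sigma(x)=\sqrt{1+x_1^2}\,\mathbf e_1\mathbf e_1^\top$, where $2\lambda>1+\rho$. Assumption~\ref{asmp} holds. The measure $\im$ is carried by the first axis, with density proportional to $(1+x_1^2)^{-1-\lambda}$. By Lemma~\ref{lem-mom}(i), with probability at least $\frac12$ the path up to time $t\ge1$ stays in the ball of radius $R=Ct^{1/(2+\rho)}$. On this event,
\[
\cW_2(\cE_t[Y],\im)^2\ge\int(|x|-R)_+^2\,\im(\mathrm dx)\ge cR^{1-2\lambda}=ct^{-(2\lambda-1)/(2+\rho)}.
\]
The exponent tends to $\frac\rho{\rho+2}$ as $2\lambda\downarrow1+\rho$.
\end{exam}

\begin{exam}[dimension]
Let $d\ge2$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take
\[
b(x)=-\lambda x,\qquad\sigma(x)=I-\chi(|x|)\Big(I-\frac{xx^\top}{|x|^2}\Big).
\]
As $\sigma$ is bounded and Lipschitz, Assumption~\ref{asmp} holds for large $\lambda$ and every $\rho$. By uniqueness, $\im$ is rotation invariant. Since $\sigma(x)x=x$, we have $\cA\me^{\lambda|x|^2}=\lambda\|\sigma\|^2\me^{\lambda|x|^2}>0$. So $\im$ cannot have compact support, and $\im(|x|\ge4)>0$.

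While $|Y|>2$, both drift and noise are radial, so $Y/|Y|$ is constant. Thus $\cE_t[Y]$ is carried by $B(0,3)$ together with $n_t$ rays, where $n_t$ counts the upcrossings of $[2,3]$ by $|Y|$ before time $t$. Let $\phi\ge0$ be smooth, with $\phi=0$ on $B(0,2)$ and $\phi=1$ for $|x|\ge3$. Applying It\^o's formula to $\phi(Y)$ along the upcrossings gives $\E n_t\le t\|\cA\phi\|_\infty$.

With probability at least $\frac12$, therefore, $n_t\le Ct$. In that case at least half of the unit sphere makes an angle of at least $ct^{-1/(d-1)}$ with all these rays. The $\im$-mass in those directions with $|x|\ge4$ must be moved by at least $ct^{-1/(d-1)}$. Hence $e(t)\ge ct^{-2/(d-1)}$.
\end{exam}

\begin{exam}[a comb in dimension three]
We build an invariant measure whose support contains many thin teeth separated by empty gaps. The random imbalance between the teeth is then expensive to correct.

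\emph{Step 1: construction.} Fix $\delta\in(0,\frac1{20}]$ and put
\[
k=\frac1{2-4\delta},\qquad m=1+2k,\qquad A=\frac m{1-2\delta}.
\]
Then $2<A<3$, and $A\to2$ as $\delta\to0$. Define
\[
h(u)=(u_+\wedge1)^{1-\delta},\qquad
g(u)=\begin{cases}u,&u\le0,\\ ku^{1-2\delta},&0\le u\le1,\\ ku^2,&u\ge1.\end{cases}
\]
We have $2g'-(1+\delta)h'^2\ge\delta$ a.e. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gh}
-2(g(u)-g(u'))(u-u')+(1+\delta)|h(u)-h(u')|^2\le-\delta|u-u'|^2 .
\end{equation}
Let $T_0=\int_0^\infty\mathrm du/g(u)<\infty$, and let $T_1=T_1(\delta)$ be the constant found in Step 3. Choose $\ell>4$ and a $\delta$-Lipschitz function $\omega:\R\to[0,1]$ that is supported in $(\me^{T_0},\ell)$ and equals $1$ on some interval $[x_1,\me^{T_1}x_1]$.

The \emph{teeth of rank $n$} are the intervals $(2i\,2^{-n},(2i+1)2^{-n})$, $i\in\mathbf N$, whose $2^{-n}$-neighbourhood lies in $(\frac1{n+1},\frac1n)\cap(0,\frac1\ell)$. Let $\Theta$ be the union of all teeth. For $z=(x,y)\in\R^2$ write $\theta=y/x$, and set
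\[
\psi(z)=c_0\,\omega(x)\operatorname{dist}(\theta,\Theta^c),\qquad
s(z)=\tfrac12\min\{1,\operatorname{dist}(z,\mathcal B)\},\qquad\mathcal B=[1,\ell]\times[-1,1].
\]
Here $c_0\in(0,1]$ is so small that $\psi$ is $\delta$-Lipschitz. Let $Y=(Z,U)$, with $Z_t=(x_t,y_t)$, solve
\[
\md Z_t=-Z_t\md t+s(Z_t)\md(W^1_t,W^2_t),\qquad
\md U_t=[\psi(Z_t)-g(U_t)]\md t+\omega(x_t)h(U_t)\md W^3_t .
\]
By \eqref{gh} and Young's inequality, the left side of \eqref{mon} is at most
\[
\big(-\tfrac32+3\delta+\delta^2\big)|z-z'|^2-\tfrac\delta2|u-u'|^2 .
\]
The diffusion coefficient is bounded, so Assumption~\ref{asmp} holds for every $\rho$.

Inside $\mathcal B$, the process $Z$ moves deterministically along rays. A \emph{passage} is a time interval, of length $\log\ell$, in which $Z$ runs from $x=\ell$ to $x=1$ along a ray with $\theta\in\Theta$. Outside passages $\psi(Z)=0$, so $0$ is absorbing for $U$. In the last $T_0$ time units of a passage we have $U'=-g(U)$, which brings $U$ to $0$. Thus $U\ge0$, and $U=0$ outside passages. Given $Z$, the restrictions of $U$ to different passages are independent.

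Now take $n$ large, $r=2^{-n}$ and $t=r^{A-9}$. Let $I_1,\dots,I_M$ be the teeth of rank $n$, so that $M\ge c/(n^2r)$. Let $I_i^\circ$ be the middle half of $I_i$. The constants below do not depend on $n$.

\emph{Step 2: with probability at least $\frac12$, every $I_i^\circ$ receives at least $ctr$ complete passages before time $t$.}
We first show that the invariant law $\pi$ of $Z$ satisfies
\begin{equation}\label{dens}
\pi(2\le x\le3,\ \theta\in I)\ge c|I|
\end{equation}
for all intervals $I$ close enough to $0$. The measure $\pi$ is not carried by $\mathcal B$, where $x$ decreases, and $Z$ is elliptic on the connected set $\mathcal B^c$. So $\pi$ charges $(\ell,\ell+1)\times(-\frac12,\frac12)$. Start $Z$ in this set. As long as $|y_u|\le1$, the first coordinate coincides with the solution of
\[
\md x_u=-x_u\md u+s(x_u,0)\md W^1_u .
\]
This solution reaches $\ell$ and then decays deterministically down to $1$. So for some $T$ the event $x_T\in[2,3]$ has positive probability. Given this path, $\me^uy_u$ is a Brownian motion run with the clock $\int_0^u\me^{2v}s(x_v,0)^2\md v$, at least until it leaves $(-1,1)$. Restrict to an event of positive probability on which the clock at time $T$ lies in a compact subset of $(0,\infty)$. Brownian motion killed outside $(-1,1)$ has a continuous positive density, so \eqref{dens} follows by invariance.

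By \eqref{dens}, there are $(C/r)$-Lipschitz functions $\phi_i:\R^2\to[0,1]$, supported in $\{1<x<4,\ \theta\in I_i^\circ\}$, with $\pi(\phi_i)\ge cr$. Theorem~\ref{thm-up} in dimension $2$ gives
\[
\E[\cW_2(\cE_t[Z],\pi)]\le Ct^{-3/8}\le Cr^{9/4}.
\]
Hence, with probability tending to $1$, we have $\cE_t[Z](\phi_i)\ge cr/2$ for all $i$. Each passage lasts $\log\ell$, and the claim follows.

\emph{Step 3: one passage.} Condition on $Z$, and consider a passage with $\theta\in I_i$. Put $\varphi(x,u)=\omega(x)\,((u-\frac14)_+\wedge1)$, and let $\xi$ be the time integral of $\varphi(x,U)$ over the passage. Since $0\le\psi\le r$, It\^o's formula and \eqref{gh} give $\E U^2\le Cr^2$ throughout the passage. Therefore
\begin{equation}\label{rare}
\bP(U>\tfrac14)\le Cr^2,\qquad\E\xi\le Cr^2 .
\end{equation}

We claim that $\bP(\xi\ge c)\ge cr^A$ if $\theta\in I_i^\circ$. During the stage of length $T_1$ in which $x\in[x_1,\me^{T_1}x_1]$, we have $\omega=1$, and $\psi$ is a constant not less than $c_0r/4$. Let $\mathcal G$ be the generator of $U$ in this stage. Define $u_0<1$ by $2ku_0^{1-2\delta}=c_0r/4$, and put $w=u+u_0$. For $0\le u\le1$,
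\[
\mathcal Gw^j=jw^{j-1}\Big[D+\frac{j-m}2\,\frac{u^{2-2\delta}}w\Big],\qquad
D:=\psi-\frac{ku^{1-2\delta}u_0}w\ge ku_0^{1-2\delta}.
\]
Let $v(\tau,u)=w^m(w^{2\delta}+1-c_1\tau)$, where $\tau$ is the time since the stage began. Wherever $v>0$,
\[
\mathcal Gv\ge\delta w^{m+2\delta-1}\Big[2ku_0^{1-2\delta}+\frac{u^{2-2\delta}}w\Big]\ge c_1w^m=-\partial_\tau v,
\]
provided $c_1=c_1(\delta)$ is small. (Consider $u\le u_0$ and $u>u_0$ separately.) So $v(\tau,U)$ is a bounded submartingale until $U\ge1$ or $v\le0$. One of these happens by time $3/c_1$. Since $v(0,\cdot)\ge u_0^m=cr^A$, optional stopping shows that $U$ reaches $[1,\infty)$ by time $3/c_1$ with probability at least $cr^A$. The coefficients are bounded on $[\frac12,2]$, so $U$ then stays above $\frac12$ for a time $c$ with probability at least $\frac12$. The claim follows with $T_1=1+3/c_1$.

Together with \eqref{rare}, this shows that an independent copy $\xi'$ of $\xi$ satisfies
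\begin{equation}\label{sym}
\bP(|\xi-\xi'|\ge c)\ge cr^A\qquad\text{if }\theta\in I_i^\circ .
\end{equation}

\emph{Step 4: conclusion.} Construct $U'$ from the same $Z$ and an independent copy of $W^3$. Let $\nu,\nu'$ be the empirical measures of $(Z,U)$ and $(Z,U')$ at time $t$. Then $\E[\cW_2(\nu,\nu')^2]\le4e(t)$.

Put $f_i=\varphi\,\one_{\{\theta\in I_i\}}$. Given $Z$, the variable $t(\nu-\nu')(f_i)$ is a sum of independent symmetric terms, one for each passage. By Khintchine's inequality, its conditional $L^1$ norm is at least $c$ times the expected square root of the sum of their squares. Since $tr^{1+A}\to\infty$, Step 2 and \eqref{sym} give
\begin{equation}\label{lowsum}
\E\sum_{i=1}^M|(\nu-\nu')(f_i)|\ge\frac{cM}t\,(tr^{1+A})^{1/2}\ge cn^{-2}r^4 .
\end{equation}

Let $S=\bigcup_i\{f_i>0\}$. Any two points $P,P'$ on these trajectories satisfy
\[
\sum_i|f_i(P)-f_i(P')|\le C|P-P'|\,(\one_S(P)+\one_S(P'))+Cr^{-2}|P-P'|^2 .
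\]
Indeed, the left side is at most $2$, which settles the case $|P-P'|\ge cr$. Suppose instead that $|P-P'|<cr$ and $f_i(P)>0$. Then the last coordinate of $P'$ is positive, so its slope $\theta$ lies in a tooth. That tooth is $I_i$, because all other teeth are at distance at least $r$ from $I_i$. The left side then equals $|\varphi(P)-\varphi(P')|$.

Integrate this inequality against an optimal coupling of $\nu$ and $\nu'$. By \eqref{rare}, $\E\nu(S)=\E\nu'(S)\le Cr^2$. The Cauchy--Schwarz inequality and \eqref{lowsum} now give
\[
cn^{-2}r^4\le r\,e(t)^{1/2}+r^{-2}e(t).
\]
Hence $e(t)\ge cn^{-4}r^6=cn^{-4}t^{-6/(9-A)}$ along the sequence $t=2^{(9-A)n}$. As $\delta\to0$, the exponent $6/(9-A)$ tends to $6/7$. This proves part (iv).
\end{exam}

\end{document}
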